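# Analytic Theory of the Growth Shapes of Metal Islands

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper begins with the atomistic processes at the edge of a compact island on an fcc(111) surface. We then derive the growth shape from their rates, without simulation, for slow deposition and irreversible nucleation of atomic rows. The tools are an exact law for the place where two edge atoms meet, and an optimal bound on its distribution that holds for all diffusion barriers. For large islands of threefold symmetry the ratio of the two side lengths fixes the difference of the binding free energies at the two steps to within $0.57\,k_BT$, whatever the edge barriers, corner barriers, attempt frequencies and supply from the terrace. Without any assumption of symmetry the margin is $2.31\,k_BT$. When the transition states at both steps have equal free energy and the supply is uniform, the shape is obtained in closed form. The consequences are discussed for Al(111).

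## 1. INTRODUCTION

It has been known since the work of Burton, Cabrera, and Frank [1] that a step advances by the addition of atoms at kinks. The edge of a small island may have no kinks, and then each new row has to be nucleated. On an fcc(111) surface two kinds of close-packed steps compete for these rows, the {100}-faceted A step and the {111}-faceted B step. The step that advances faster becomes shorter, and the island turns from a hexagon into a truncated triangle.

Such triangles were observed on Pt(111) and ascribed to different mobilities along the two steps [2,3]. Ruggerone, Ratsch, and Scheffler [4] combined density functional theory (DFT) with kinetic Monte Carlo (KMC) simulations for Al(111). They found A triangles, hexagons, and B triangles at successively higher temperatures. Their explanation was that the step with slower edge diffusion advances faster, and that unequal attempt frequencies exchange the roles of the steps.

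Other simulations identified the anisotropy of corner diffusion as decisive, for Al(111) [5] and for Ag(111) [6], recently also with machine-learned rates [7]. Stronger binding at one of the steps is a further recognized cause of triangles; see Ref. [8] and the reviews [9,10]. These studies treat particular tables of rates or argue qualitatively. To our knowledge, no relation between shape and rates has been proved that holds for all barriers.

Here we prove such a relation for islands that grow row by row. Let $\Delta F$ be the free energy by which an edge atom is more strongly bound at an A step than at a B step. Let $r$ be the ratio of the total A and B lengths. For large islands of threefold symmetry,

$$
\left|\frac{\Delta F}{k_BT}-\ln\frac{r+2}{r(2r+1)}\right|\le\ln1.76<0.57 . \tag{1}
$$

No property of a transition state enters. In particular, for $\Delta F=0$ no choice of edge or corner barriers makes one kind of side more than 1.54 times as long as the other.

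Section 2 defines the model and its range of validity. Section 3 treats the encounter of two edge atoms. The reduction of nucleation to a two-atom problem follows the theory of nucleation on terraces [11]. Section 4 derives the growth shapes and returns to Al(111).

## 2. ATOMISTIC PROCESSES AND ROW-BY-ROW GROWTH

### 2.1. Processes at the island edge

Consider a hexagon with sides $\ell_1,\dots,\ell_6\ge1$, in units of the nearest-neighbor distance. Odd sides are A steps and even sides are B steps. We write

$$
a=\ell_1+\ell_3+\ell_5,\qquad b=\ell_2+\ell_4+\ell_6,\qquad M=a+b,\qquad r=a/b .
$$

Closure of the polygon gives $\ell_1-\ell_3=\ell_4-\ell_6$ and the cyclic analogues.

Side $i$ carries $\ell_i$ edge sites, and adjacent sides are joined by a corner site. The sites thus form a ring. In transition state theory an atom leaves site $x$ through a link $e$ of the ring at the rate $c_e/m_x$. Here $m_x$ is the Boltzmann weight of the site, normalized to $\sum_xm_x=1$, and the *conductance* $c_e$ is proportional to the Boltzmann weight of the transition state. The weights of A and B sites have the ratio

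$$
w=\exp(\Delta F/k_BT).
$$

Corner sites have a fixed relative weight, so every $m_x$ is $O(1/M)$.

Atoms from the upper and lower terraces first reach the ring at site $y$ with probability $\mu_y$, independently of the position of an atom already on it. In the *general model* the $c_e>0$ and the $\mu_y$ are arbitrary. They may change after every row and may depend on the history of the island. This covers, for example, the enhanced supply of atoms to corners.

A special case is the *six-rate model*. It has fixed rates $\Gamma_A,\Gamma_B$ along the sides, $\Gamma_{AC},\Gamma_{BC}$ into a corner, and $\Gamma_{CA},\Gamma_{CB}$ out of it. Any six positive rates satisfy detailed balance, with

$$
w=\frac{\Gamma_{CA}\Gamma_{BC}}{\Gamma_{CB}\Gamma_{AC}},\qquad \frac{c_A}{c_B}=\frac{w\Gamma_A}{\Gamma_B}. \tag{2}
$$

### 2.2. The limit of slow deposition

We assume that atoms do not detach from the edge, that two edge atoms which meet form a stable immobile nucleus, and that kinks are permanent traps. When the arrival rate $J$ at the island tends to zero, growth repeats the following cycle:

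1) One atom arrives and equilibrates on the ring.
2) A second atom arrives, and both move independently until they meet.
3) Further atoms reach the kinks one at a time and complete the row on the side where the meeting took place.

We take this cycle as the definition of the growth model, starting from any $M\ge7$. Meeting means occupying the same site; binding at neighboring sites is treated in Section 3.4. A meeting at a corner, or on a side with only one site, is called *exceptional*. The row is then placed by an arbitrary rule on a side with at least two sites.

A row on side $i$ produces the changes

$$
\ell_i\to\ell_i-1,\qquad \ell_{i\pm1}\to\ell_{i\pm1}+1,\qquad M\to M+1. \tag{3}
$$

If $p_A$ is the probability that the next row forms on an A side, the mean change of $a$, given the history, is

$$
\langle\Delta a\rangle=2-3p_A . \tag{4}
$$

For comparable hopping rates $\Gamma$, an order-of-magnitude condition for the cycle is $JM^3\ll\Gamma$. This has the form of the usual criterion for straight edges [12]. Dendrites, islands with concave sides, and temperatures at which edge dimers dissolve lie outside the model.

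## 3. ENCOUNTER OF TWO ATOMS AND THE NUCLEATION OF ROWS

In Sections 3.1–3.3 the ring has at least three sites and arbitrary positive weights and conductances. The generator $L$ of one atom is given by

$$
m_x\,Lu(x)=\sum_{x'=x\pm1}c_{xx'}\,[u(x')-u(x)].
$$

It is self-adjoint with respect to the weights $m_x$, and $\sum_xm_xLu(x)=0$. For two atoms the generator is $\mathcal L=L_1+L_2$.

Fix a set $S$ of sites, with indicator function $f$ and weight $m(S)$. Let $h(x,y)=h(y,x)$ be the probability that atoms starting at $x$ and $y$ first meet in $S$. Then

$$
\mathcal Lh(x,y)=0\quad(x\ne y),\qquad h(x,x)=f(x). \tag{5}
$$

If the second atom arrives at $y$, nucleation occurs in $S$ with probability

$$
K(y)=\sum_xm_x\,h(x,y).
$$

The total probability is $\nu(S)=\sum_y\mu_yK(y)$.

### 3.1. An exact nucleation law

Call $1/c_e$ the resistance of a link, and put $R=\sum_e1/c_e$. The share of the resistance belonging to site $y$ is

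$$
\rho_y=\frac1{2R}\left(\frac1{c_{y-1,y}}+\frac1{c_{y,y+1}}\right).
$$

**Result 1.** *For every ring and every $S$,*

$$
\sum_y\rho_yK(y)=m(S). \tag{6}
$$

Thus, if $\mu=\rho$, the nucleation site has exactly the Boltzmann distribution of a single atom, although two atoms take part.

To prove Eq. (6), let $G(x,y)=R_1R_2$ be the product of the resistances of the two paths from $x$ to $y$, with $G(x,x)=0$. For $y\ne x$ the two terms of $m_yL_2G$ are $\pm(R_2-R_1)-1/c_{y,y\pm1}$. For $y=x$ they are $R-1/c_{y,y\pm1}$. Hence

$$
m_yL_2G(x,y)=2R\,(\delta_{xy}-\rho_y).
$$

(This is the ring case of a known identity for effective resistances, and $\rho$ is the resistance curvature of Ref. [13].) Using the symmetry of $h$ and $G$ we obtain

$$
\sum_{x,y}m_xm_y\,h\,\mathcal LG=4R\Big[m(S)-\sum_y\rho_yK(y)\Big].
$$

By self-adjointness the left side equals $\sum m_xm_y\,G\,\mathcal Lh$. This is zero, because $G$ vanishes on the diagonal and $\mathcal Lh$ vanishes off it. ∎

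### 3.2. A bound independent of the barriers

Arrange the sites on a circle of circumference 1, giving site $x$ an arc of length $m_x$. The links are the end points of these arcs.

**Result 2.** *Let $0<q<1$ and $n\ge1$. Suppose that the sites of $S$ lie within a set $S^*$ of $n$ equally spaced arcs, each of length $q/n$. Then, for all conductances and every $y$,*

$$
K(y)\le q+\frac qn\ln\frac1q . \tag{7}
$$

We first derive an equation for a pair of links and then construct a supersolution. The first step is related to the empty-interval method for coalescing particles [14], and the second to Burkholder's use of separately concave functions [15].

*i) Equation for a pair of links.* Two links $\alpha,\beta$ cut the ring into an arc $I$ and its complement. Define

$$
\Psi(\alpha,\beta)=\sum_{x\in I,\ y\notin I}m_xm_y\,h(x,y),\qquad \Psi(\alpha,\alpha)=0 .
$$

For a function $U$ of two links and $\alpha\ne\beta$, put

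$$
\mathcal DU=\sum_{e\in\{\alpha,\beta\}}\ \sum_{x\sim e}\frac{c_e}{m_x}\,[U^{e,x}-U].
$$

Here $x\sim e$ runs over the two sites adjoining $e$, and $U^{e,x}$ is the value after $e$ has been moved across $x$. We claim that

$$
\mathcal D\Psi=-\sum_{e\in\{\alpha,\beta\}}c_e\sum_{x\sim e}m_xf(x). \tag{8}
$$

Let $\sigma=-1$ on $I$ and $\sigma=1$ elsewhere, and set $u(x)=\sum_y\sigma_ym_yh(x,y)$. If $e$ joins $x\in I$ to $x'\notin I$, then

$$
\frac{\Psi^{e,x'}-\Psi}{m_{x'}}=u(x')-m_{x'}f(x'),\qquad
\frac{\Psi^{e,x}-\Psi}{m_x}=-u(x)-m_xf(x).
$$

The terms with $f$ give Eq. (8). The terms with $u$ add up to

$$
\sum_{x\in I}m_xLu(x)=-\frac12\sum_x\sigma_xm_xLu(x)
=-\frac14\sum_{x,y}\sigma_x\sigma_ym_xm_y\,\mathcal Lh(x,y).
$$

By Eq. (5) only the terms $x=y$ contribute, and there $\sigma_x\sigma_y=1$. The signs may therefore be dropped. The remaining sum $\sum m_xm_y\mathcal Lh$ is zero, which proves Eq. (8).

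*ii) A supersolution.* Divide the circle into $n$ equal cells centered on the arcs of $S^*$. In each cell use a coordinate in $[-\delta,\delta]$, with $\delta=1/(2n)$. Define $g$ and $\varphi$ on $[0,\delta]$ by

$$
g'(t)=2q-2\min(1,q\delta/t),\qquad \varphi'(t)=t\,g'(t),\qquad g(\delta)=\varphi(\delta)=0 .
$$

Extend $\varphi$ evenly and periodically. Then $g$ is convex, $g'(\delta)=0$, $\varphi$ is continuously differentiable, and

$$
g(0)=\frac qn\ln\frac1q,\qquad \varphi''=2q-2\cdot\mathbf 1_{S^*}.
$$

For points $\alpha,\beta$ in the same cell let

$$
V(\alpha,\beta)=g(t)\,|\alpha-\beta|-2\varphi(t),\qquad t=\max(|\alpha|,|\beta|),
$$

and let $V=0$ otherwise. With $H$ the length of either arc between $\alpha$ and $\beta$, define the symmetric function

$$
W(\alpha,\beta)=qH(1-H)+\varphi(\alpha)+\varphi(\beta)+V(\alpha,\beta).
$$

It vanishes for $\alpha=\beta$.

Fix $\alpha$. By reflection we may take $\alpha\ge0$ in its cell. The derivatives of $V$ in this cell are:

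| Range | $\partial_\beta V$ | $\partial_\beta^2V$ |
|---|---|---|
| $\alpha<\beta<\delta$ | $g(t)-(t+\alpha)g'(t)$ | $-(t+\alpha)g''(t)$ |
| $-\alpha<\beta<\alpha$ | $-g(\alpha)$ | $0$ |
| $-\delta<\beta<-\alpha$ | $-g(t)+(t-\alpha)g'(t)$ | $-(t-\alpha)g''(t)$ |

Values and slopes match at $\beta=-\alpha$ when $\alpha>0$, and both vanish at $\beta=\pm\delta$. So $V$ is concave on the circle cut open at $\alpha$. On this cut circle $\partial_\beta W$ is Lipschitz continuous, and almost everywhere

$$
\partial_\beta^2W\le-2\cdot\mathbf 1_{S^*}\le-2f . \tag{9}
$$

As $\beta$ leaves $\alpha$ in either direction, the initial slope of $W$ is

$$
q+g(\alpha)-\alpha g'(\alpha)\le q+g(0), \tag{10}
$$

where the inequality follows from the convexity of $g$.

*iii) Comparison.* Taylor's formula and Eq. (9) give

$$
\frac{W^{e,x}-W}{m_x}\le\pm\partial_eW-m_xf(x),
$$

with opposite signs for the two sites adjoining $e$. Together with Eq. (8) this yields $\mathcal D(W-\Psi)\le0$. A minimum of $W-\Psi$ at a pair $\alpha\ne\beta$ therefore extends to all neighboring pairs, and eventually to a pair $\alpha=\beta$, where $W-\Psi=0$. Hence $\Psi\le W$.

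Now let $\alpha,\beta$ be the two ends of site $y$. Equations (9) and (10) give

$$
m_yK(y)-m_y^2f(y)=\Psi\le W\le[q+g(0)]\,m_y-m_y^2f(y).
$$

This is Eq. (7). ∎

For a threefold symmetric hexagon we may apply Result 2 to the set $A$ of all A sites and to its complement. With $q=m(A)$,

$$
q+\tfrac13(1-q)\ln(1-q)\ \le\ \nu(A)\ \le\ q-\tfrac13\,q\ln q . \tag{11}
$$

At every island size, barriers and supply together can thus shift the nucleation probability away from the Boltzmann weight by at most $1/(3\mathrm e)<0.123$.

### 3.3. Optimality of the bound

The right side of Eq. (7) cannot be lowered for any $q$ or $n$.

To see this, form a ring of $n$ cells, each with sites $-N,\dots,N$ of equal weight. Give the links between $|x|=k-1$ and $|x|=k$ the conductance $\epsilon^k$, and the links between cells the conductance $\epsilon^{N+1}$. Let $S$ consist of the sites $|x|\le j$ in all cells, with $j$ the largest integer such that $(2j+1)/(2N+1)\le q$. The second atom starts at the center of a cell. We first let $\epsilon\to0$.

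Say that the pair is at level $k$ if both atoms are in one cell, one at $|x|=k$ and the other at $|x|<k$. The inner atom equilibrates on its $2k-1$ sites before a link of conductance $\epsilon^k$ is crossed. There are then three possible events:

- The outer atom moves inward, with relative rate 1. It hits the inner atom with probability $1/(2k-1)$.
- The inner atom moves onto the outer one, with relative rate $1/(2k-1)$.
- The inner atom moves to the opposite site with $|x|=k$. The next jump restores level $k$.

The pair therefore reaches level $k-1$ without meeting with probability

$$
\frac{1-1/(2k-1)}{1+1/(2k-1)}=\frac{k-1}{k}.
$$

From level $k>j$ it reaches level $j$ with probability $j/k$, and then it meets in $S$. Atoms starting in different cells reach level $N$ with probability $2N/(2N+1)$. Consequently

$$
\liminf_{\epsilon\to0}K\ \ge\ \frac1{n(2N+1)}\Big[2j+1+\sum_{k=j+1}^N\frac{2j}k\Big]+\Big(1-\frac1n\Big)\frac{2j}{2N+1}.
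$$

For $N\to\infty$ this tends to $q+(q/n)\ln(1/q)$. ∎

### 3.4. Corners and binding at neighboring sites

Exceptional meetings involve at most twelve sites, each of weight $O(1/M)$. By Result 2 with $n=1$ their probability is $O(M^{-1}\ln M)$, uniformly in the general model.

In the six-rate model one may instead let the atoms bind as soon as their distance is at most one. To compare the two rules, let the atoms move on after this first contact, and fix an integer $D\ge1$.

Suppose the contact occurs within $D+2$ sites of a corner. With a probability bounded below by a positive constant, the atoms coincide at the latest after the next jump. They then meet in one of six arcs of weight $O(D/M)$. By Result 2 such contacts have probability $O(DM^{-1}\ln M)$.

After any other contact, the distance between the atoms performs a simple symmetric random walk for the next $D$ jumps. It avoids zero with probability $O(D^{-1/2})$. Otherwise the atoms coincide on the side where they made contact.

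For $D\approx M^{2/3}$ the two rules therefore select the same side with probability $1-o(1)$. Errors of this size do not affect the proofs below, so for the six-rate model the shapes derived there hold under either rule.

## 4. RESULTS FOR FCC(111) SURFACES

### 4.1. Growth shape for arbitrary barriers

The function $(r+2)/[r(2r+1)]$ decreases from $\infty$ to $0$. Its inverse is

$$
r_0(w)=\frac4{w-1+\sqrt{w^2+14w+1}},\qquad r_0(1/w)=\frac1{r_0(w)} . \tag{12}
$$

We call a growth history *threefold symmetric* if the length differences between sides of the same kind are $o(M)$.

**Result 3.** *In the general model, with probability one,*

$$
r_0(\Lambda w)\le\liminf_{M\to\infty}r\le\limsup_{M\to\infty}r\le r_0(w/\Lambda) \tag{13}
$$

*with $\Lambda=10$. On almost every threefold symmetric history the same holds with $\Lambda=1.76$.*

The second statement says that every limit point of $r$ obeys Eq. (1). The first gives the same relation with the margin $\ln10<2.31$.

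*i) From mean increments to the shape.* We use a standard argument for urn processes [16]. Let $X_k$ be a quantity with bounded increments, recorded after $k$ rows, and let $\xi$ be a number. On almost every history the following holds:

(∗) If $\langle\Delta X_k\rangle\le\xi$ for all large $k$ with $X_k>\xi M_k$, then $\limsup X_k/M_k\le\xi$.

Indeed, $N_k=\sum_{j<k}(\Delta X_j-\langle\Delta X_j\rangle)$ is a martingale with bounded increments, so $N_k=o(k)$ almost surely. Since $\Delta M=1$, the quantity $Y_k=X_k-\xi M_k$ has nonpositive mean increment at all late times at which it is positive. Summing over its current positive stretch gives

$$
Y_k\le\mathrm{const}+2\max_{j\le k}|N_j|=o(k).
$$

Applied to $-X$, statement (∗) also gives lower bounds.

*ii) The nucleation probability.* Put $z=a/M$. Up to $O(1/M)$, the weight of the A sites is

$$
q(z)=\frac{wz}{wz+1-z}.
$$

Apply Result 2 with $n=1$ to each A side, add the three bounds, and use the concavity of $-q\ln q$. Since exceptional meetings are rare, $p_A\le\Phi(q(z))+o(1)$, with

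$$
\Phi(q)=q\,[1+\ln(3/q)]. \tag{14}
$$

On a threefold symmetric history the A sites lie within three equal and equally spaced arcs of total weight $q(z)+o(1)$. We may then use $n=3$ and take

$$
\Phi(q)=q\,[1+\tfrac13\ln(1/q)]. \tag{15}
$$

Both functions increase on $(0,1]$.

*iii) The constants.* Choose $\xi$ by $\xi/(1-\xi)=r_0(\Lambda w)$, and put $p=(2-\xi)/3$, which lies between $1/3$ and $2/3$. The definition of $r_0$ gives $p/(1-p)=\Lambda w\,\xi/(1-\xi)$. Equivalently,

$$
q(\xi)=p/s,\qquad s=p+\Lambda(1-p).
$$

We show that $\Phi(p/s)<p$ on the whole interval $1/3\le p\le2/3$.

For Eq. (14) and $\Lambda=10$ this means $E(p)=s-1-\ln(3s/p)>0$. Here

$$
E'=-9+9/s+1/p\le-9+9/4+3<0,
$$

and $E(2/3)=3-\ln18>0.10$.

For Eq. (15) and $\Lambda=1.76$ it means $E(p)=s-1-\frac13\ln(s/p)>0$. Here

$$
3E''=(0.76/s)^2-1/p^2<0,
$$

and the end values are $E(1/3)>0.003$ and $E(2/3)>0.04$.

Thus $p_A<p$ whenever $z<\xi$ and $M$ is large. By Eq. (4), $\langle\Delta a\rangle>\xi$ at these times, and (∗) gives $\liminf z\ge\xi$. This is the lower bound in Eq. (13). Exchanging A and B gives the upper bound. ∎

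For $w\gg1$ we have $r_0(w)\simeq2/w$. A threefold symmetric island is then a B triangle with truncated tips, and $r$ lies between $1.1/w$ and $3.6/w$. The activation energy of the truncation is the difference of the binding energies.

For $w=1$ the same result gives $0.65<r<1.54$. By Eq. (2), the corner anisotropy $\Gamma_{CA}/\Gamma_{CB}$ and the edge anisotropy $\Gamma_A/\Gamma_B$ can take any values at $w=1$. In row-by-row growth neither of them suffices to produce triangles.

### 4.2. The influence of edge diffusion

**Result 4.** *Consider the six-rate model with uniform $\mu$.*

*(a) If $w\Gamma_A=\Gamma_B$, then with probability one the history is threefold symmetric and $r\to r_0(w)$.*

*(b) If $w\Gamma_A>\Gamma_B$, then $\limsup r\le r_0(w)$ on almost every threefold symmetric history. If $w\Gamma_A<\Gamma_B$, then $\liminf r\ge r_0(w)$ on almost every such history.*

In case (a), Eq. (2) shows that all links except the twelve at the corners have the same resistance. Hence $\sum_y|\mu_y-\rho_y|=O(1/M)$. By Result 1, up to $o(1)$, side $i$ receives the next row with probability

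$$
p_i=\frac{w\ell_i}{wa+b}\quad(i\text{ odd}),\qquad p_i=\frac{\ell_i}{wa+b}\quad(i\text{ even}).
$$

For $d=\ell_1-\ell_3=\ell_4-\ell_6$, Eq. (3) gives

$$
\langle\Delta d\rangle=-(p_1-p_3)-(p_4-p_6)=-\frac{(1+w)\,d}{wa+b}+o(1).
$$

Statement (∗), applied to $\pm d$ with every rational $\xi>0$, shows that $d/M\to0$. The other differences are treated in the same way.

Further, $\langle\Delta a\rangle=2-3q(z)+o(1)$. The function $2-3q(z)$ decreases, and it equals $z$ at the single point $z_0$ with $z_0/(1-z_0)=r_0(w)$. Applying (∗) with $\xi$ above and below $z_0$ gives $z\to z_0$. This proves (a).

For (b), take $S=A$. Since $\sum_xm_xL_1h(x,y)=0$, Eq. (5) implies

$$
LK(y)=m_y\,\mathcal Lh(y,y).
$$

On A sites $h(y,y)=1$ is the maximum of $h$, so $LK\le0$. On B sites $h(y,y)=0$ is the minimum, so $LK\ge0$. Along an A side, $K$ therefore lies above the solution of $Lu=0$ with the same two corner values. Along a B side it lies below that solution.

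The resistances of a side are symmetric about its midpoint. Hence the average of $u$ over the side is the mean of the two corner values. Each corner belongs to one A side and one B side. It follows that the three A-side averages of $K$ have a sum at least as large as that of the three B-side averages.

Let $K_A$ and $K_B$ be the averages of $K$ over all A sites and all B sites. By Result 3, $z$ stays away from 0 and 1. On a threefold symmetric history we thus have $K_A\ge K_B-o(1)$. Subtracting Eq. (6) from $p_A=\sum_y\mu_yK(y)+o(1)$ gives

$$
p_A-q(z)=(z-\rho_A)(K_A-K_B)+o(1),\qquad \rho_A=\frac{z/c_A}{z/c_A+(1-z)/c_B}.
$$

If $c_A>c_B$, then $\rho_A<z$ and $p_A\ge q(z)-o(1)$. Equation (4) and (∗) now give $\limsup z\le z_0$. The opposite case follows by exchanging A and B. ∎

Result 4 shows when the rule of Ref. [4] applies to row-by-row growth. If a step is slower because its sites lie deeper, with the transition states at a common level, the rule is correct. Equation (12) with $w=\Gamma_B/\Gamma_A$ is then its exact form. If a step is slower because its transition states lie higher, with $w=1$, the rule fails. In a threefold symmetric island the slow step is then asymptotically at least as long as the fast one.

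### 4.3. Growth at Al(111)

Reference [4] uses barriers of 0.32 eV and 0.42 eV along the A and B steps, with attempt frequencies $2.5\times10^{12}\,\mathrm s^{-1}$ and $2.5\times10^{14}\,\mathrm s^{-1}$. Thus

$$
\Gamma_B/\Gamma_A=100\,\exp(-0.10\ \mathrm{eV}/k_BT),
$$

which equals 1 at 252 K. Table 1 evaluates Results 3 and 4 for two energy landscapes that both have exactly these edge rates.

**Table 1.** Limiting side ratio $r=a/b$ for slow deposition and uniform supply. The last column refers to threefold symmetric islands.

| $T$ (K) | $\Gamma_B/\Gamma_A$ | Equal transition states | Equal binding |
|---|---|---|---|
| 150 | 0.044 | 12.7 | 0.65 to 1 |
| 200 | 0.30 | 2.5 | 0.65 to 1 |
| 250 | 0.96 | 1.03 | 0.65 to 1 |

The first landscape gives A triangles at 150 K, as found in Ref. [4], and an inversion at 252 K. The second gives no triangles at any temperature. Neither gives the B triangles reported at 250 K. Those islands were grown at finite flux and develop concave sides, a situation that the present theory does not cover.

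The two edge diffusion rates therefore do not determine the shape. An attempt frequency that is large because of the vibrations at the exchange transition state leaves $w$ unchanged. By Result 3 it cannot turn pronounced A triangles into pronounced B triangles under slow deposition. For threefold symmetric islands, a change from $r>1.54$ to $r<0.65$ requires $\Delta F$ itself to change sign.

Within the accuracy of Eq. (1), a DFT prediction of the shape in this regime needs only the free energies of an atom at two stable edge sites. Conversely, the side ratio of large threefold symmetric islands grown in this regime at 200 K determines $\Delta F$ to within 10 meV, without knowledge of any barrier.
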